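\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}

\title[Ions and molecules in strong magnetic fields]{Negative ions and molecular binding in the density matrix theory of strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the density matrix functional of Lieb, Solovej and Yngvason, which describes heavy atoms in magnetic fields $B$ of order $Z^3$. For every field strength, any system of nuclei is shown to bind strictly more electrons than its total charge, and every neutral molecule is shown to be bound and to have an optimal geometry. It follows that, in the many-body theory, excess charge and binding energy are of leading order for every positive value of $B/Z^3$. This was known for large values of the ratio.
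\end{abstract}

\maketitle

\section{Introduction}

We consider atoms and molecules in a constant magnetic field $(0,0,B)$, $B>0$, described by the density matrix functional
\begin{equation}\label{DM}\tag{DM}
\cE_\nu(\Gamma)=\int_{\R^2}\Tr(-\partial_z^2\Gamma_y)\,dy-D(\nu,\rho_\Gamma)+\frac12D(\rho_\Gamma,\rho_\Gamma)+U(\nu).
\end{equation}
Here $x=(y,z)\in\R^2\times\R$, the nuclei have charges $Z_j>0$ and distinct positions $R_j\in\R^3$, and
\[
\nu=\sum_{j=1}^MZ_j\delta_{R_j},\qquad
U(\nu)=\sum_{i<j}\frac{Z_iZ_j}{|R_i-R_j|},\qquad
D(m,m')=\iint\frac{dm(x)\,dm'(x')}{|x-x'|}.
\]
The total nuclear charge is $Z=\sum_j Z_j$. The variable $\Gamma$ ranges over the set $\cG$ of measurable families $(\Gamma_y)_{y\in\R^2}$ of operators on $L^2(\R)$ such that
\begin{equation}\label{pauli}
0\le\Gamma_y\le b:=\frac B{2\pi},\qquad \int_{\R^2}\Tr\big((1-\partial_z^2)\Gamma_y\big)\,dy<\infty,
\end{equation}
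and $\rho_\Gamma(y,z)=\Gamma_y(z,z)$ is the electron density. For a real number $N\ge0$ the ground state energy is
\[
E(N,\nu)=\inf\Big\{\cE_\nu(\Gamma):\ \Gamma\in\cG,\ \int\rho_\Gamma\le N\Big\}.
\]
The maximal number of bound electrons, $N_c(\nu)$, is the supremum of all $N$ such that $E(\cdot,\nu)$ is strictly decreasing on $[0,N]$.

The model comes from the physics of neutron stars. Ruderman \cite{Ru} proposed that the field at their surface binds atoms into molecules and chains. Whether this happens for heavy elements, and from which field strength on, has since been the subject of many numerical studies (see \cite{Lai,ML}).

Lieb, Solovej and Yngvason \cite{LSY1,LSY2} determined the energy of an atom to leading order as $Z\to\infty$, for all field strengths (see also \cite{Na} for molecules). When $B\ll Z^3$, the limit theory is of Thomas--Fermi type. Atoms are then spherical, $N_c=Z$, and molecules do not bind, by Teller's theorem. When $B\gg Z^3$, atoms are thin needles, they bind at least $(2-o(1))Z$ electrons, and the binding energy of a molecule is comparable with its total energy.

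The functional \eqref{DM} was introduced in \cite{LSY1} to describe the transition $B\sim Z^3$. By scaling, it depends on the field only through $B/Z^3$, and it reduces to the two previous theories as this ratio tends to $0$ or to $\infty$. One is thus led to ask for which values of $B/Z^3$ it has negative ions and bound molecules. Johnsen and Yngvason \cite{JY} found numerically an excess charge which increases with $B$, and they pointed out that the rigorous results concern only the limit $B/Z^3\to\infty$. Upper bounds on the number of electrons are proved in \cite{HS,Se}. In the many-body theory one extra electron is always bound \cite{AHS}, but a single electron is invisible at leading order. To our knowledge, the question has remained open outside the range of large $B/Z^3$.

We prove that there is no threshold for either phenomenon. Our result on ions is the following.

\begin{theorem}\label{thm1}
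For every $B>0$ and every configuration of nuclei $\nu$, one has $N_c(\nu)>Z$.
\end{theorem}

In Thomas--Fermi--von Weizs\"acker theory the same inequality comes from a lower bound on the tail of a positive solution of an elliptic equation \cite{BBL,Li1}. This argument is not available here, since \eqref{DM} has no kinetic energy across the field and the density vanishes outside a cylinder. We use instead that an arbitrarily weak potential of non-negative mean binds in one dimension \cite{Si}. If the chemical potential were zero, each field line with a bound state would carry a fixed amount of charge, so that almost all distant lines would have none. We show that this forces the density to have a finite second moment. The weakly bound states at the edge of the occupied region are too extended for that.

For molecules we fix the charges $Z_1,\dots,Z_M$ and let the nuclei move, setting
\[
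E_*=\inf_{R_1,\dots,R_M}E\Big(Z,\sum_{j=1}^MZ_j\delta_{R_j}\Big).
\]

\begin{theorem}\label{thm2}
Let $B>0$, $M\ge2$ and $Z_1,\dots,Z_M>0$. There is $\delta>0$ such that
\begin{equation}\label{binding}
E_*\le\sum_{i=1}^KE(N_i,\nu_i)-\delta
\end{equation}
whenever the nuclei are divided into $K\ge2$ non-empty groups, $\nu_i$ is any configuration of the $i$-th group, and $N_i\ge0$ satisfy $\sum_i N_i\le Z$. Moreover, every minimizing sequence of positions converges, up to translations and to a subsequence. In particular, $E_*$ is attained.
\end{theorem}

Results of this kind were proved by Catto and Lions \cite{CL} for Thomas--Fermi--von Weizs\"acker and Hartree models without magnetic field, and we follow their reduction to the binding of two neutral fragments. We place the fragments side by side, on disjoint sets of field lines. Their interaction is then purely electrostatic and has mean zero on a cylinder of relative positions. This average plays the part of the average over rotations in \cite{LT2}. Electrostatic attraction of this kind is familiar in the physical literature on parallel chains \cite{Lai}. What has to be excluded is that a fragment screens its nuclei perfectly, as happens in the Thomas--Fermi limit, and for this we use Theorem \ref{thm1}.

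Both results have consequences for the many-body problem. For $t>0$ we multiply the charges by $t$ and the field by $t^3$, which leaves the ratio $B/Z^3$ unchanged. Let $E^Q_t(N,\nu)$ be the bottom of the spectrum of
\[
\sum_{i=1}^N\Big(\big[\boldsymbol\sigma_i\cdot(-\mathrm i\nabla_i+\mathbf A(x_i))\big]^2-\sum_{j=1}^M\frac{tZ_j}{|x_i-R_j/t|}\Big)+\sum_{i<l}\frac1{|x_i-x_l|}+t^3U(\nu)
\]
on $\bigwedge^NL^2(\R^3;\mathbb C^2)$, where $\operatorname{curl}\mathbf A=(0,0,t^3B)$ and $\boldsymbol\sigma$ are the Pauli matrices. The energy of a neutral atom is of order $t^3$.

\begin{theorem}\label{thm3}
Let $B>0$ be arbitrary.
\begin{itemize}
\item[(i)] Let $N^Q_c(t)=\sup\{N:E^Q_t(N,Z\delta_0)<E^Q_t(N-1,Z\delta_0)\}$. Then
\[
\liminf_{t\to\infty}\frac{N_c^Q(t)}{tZ}>1 .
\]
\item[(ii)] Let $M\ge2$, let $\nu$ attain $E_*$, and let $N=\lfloor tZ\rfloor$. Then, with $\delta$ as in Theorem \ref{thm2} and for $t$ large,
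\[
E^Q_t(N,\nu)\le\min_{N_1+\dots+N_M=N}\ \sum_{j=1}^ME^Q_t(N_j,Z_j\delta_0)-\frac\delta2\,t^3 .
\]
\end{itemize}
\end{theorem}

In view of the Thomas--Fermi behavior for $B\ll Z^3$, the scale $Z^3$ in these statements cannot be lowered. Our proofs give no explicit value of $N_c-Z$ or of $\delta$, and they do not determine the optimal geometry.

Section \ref{sec:setting} contains the variational setting. In Section \ref{sec:zero} we study ground states with zero chemical potential and prove Theorem \ref{thm1}. Negative chemical potentials are treated in Section \ref{sec:neg}, where Theorems \ref{thm2} and \ref{thm3} are proved. The Appendix contains a one-dimensional lemma and two results quoted from the literature.

\section{Variational setting and preliminaries}\label{sec:setting}

The field $B$ and the charges are fixed, and $c,C$ denote positive constants. We write $T(\Gamma)$ for the first term in \eqref{DM}, $f^\pm=\max\{\pm f,0\}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The first two lemmas are contained in \cite{LSY1} in the atomic case, and we include short proofs.

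By \eqref{pauli} and the one-dimensional Lieb--Thirring inequality \cite{LT1},
\begin{equation}\label{LT}
\int\rho_\Gamma^3\le Cb^2\,T(\Gamma).
\end{equation}
For $\rho\in L^1\cap L^3$, the potential $v=\rho*|x|^{-1}$ tends to zero at infinity. H\"older's inequality gives
\begin{equation}\label{pot}
\|v\|_\infty\le C\|\rho\|_1^{1/2}\|\rho\|_3^{1/2},\qquad
\|v(\cdot+a)-v\|_\infty\le C(\|\rho\|_1+\|\rho\|_3)\,|a|\log\frac1{|a|}
\end{equation}
for $|a|\le\frac12$.

\begin{lemma}\label{le:exist}
The infimum $E(N,\nu)$ is attained. It is convex and non-increasing in $N$, and jointly continuous in $N\ge0$ and in the distinct positions $R_j$. Moreover, $E(N,\nu)\ge U(\nu)-CN^{3/5}$, with $C$ independent of the positions.
\end{lemma}

\begin{proof}
We may restrict to states with $\cE_\nu(\Gamma)\le\cE_\nu(0)=U(\nu)$. For these, \eqref{LT} and \eqref{pot} give $\|\rho_\Gamma\|_3\le CN^{1/5}$ and $T(\Gamma)\le D(\nu,\rho_\Gamma)\le CN^{3/5}$. This proves the lower bound and the continuity at $N=0$. By \eqref{pot} it also gives continuity in the positions, locally uniformly in $N$. Convexity, and hence continuity for $N>0$, follows from the convexity of $\cE_\nu$.

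Since $\Tr\Gamma_y^2\le b\Tr\Gamma_y$, a minimizing sequence $\Gamma^n$ is bounded in the space of square integrable families of Hilbert--Schmidt operators. Let $\Gamma$ be a weak limit of a subsequence. Then $0\le\Gamma_y\le b$, and both $T$ and the mass are lower semicontinuous, being suprema of weakly continuous linear functionals. Let $W\in C_c(\R^3)$ and let $\Pi$ be the projection of $L^2(\R)$ onto frequencies at most $L$. The family $\Pi W(y,\cdot)\Pi$ is square integrable in Hilbert--Schmidt norm, and
\[
\big|\Tr\big((W-\Pi W\Pi)\Gamma^n_y\big)\big|\le 2L^{-1}\|W\|_\infty\Tr\big((1-\partial_z^2)\Gamma^n_y\big).
\]
Hence $\int W\rho_{\Gamma^n}\to\int W\rho_\Gamma$, and $\rho_{\Gamma^n}\rightharpoonup\rho_\Gamma$ in $L^q$ for $1<q\le3$. As $|x|^{-1}\in L^2+L^4$, the attraction converges, while the repulsion is weakly lower semicontinuous on $L^{6/5}$. So $\Gamma$ is a minimizer.
\end{proof}

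We call $\Gamma$ a \emph{ground state with chemical potential} $\mu\le0$ if it minimizes $\cE_\nu(\Gamma)-\mu\int\rho_\Gamma$ on $\cG$. To such a state we associate
\[
\rho=\rho_\Gamma,\qquad n(y)=\Tr\Gamma_y,\qquad m=\nu-\rho,\qquad \phi=m*|x|^{-1},\qquad h_y=-\partial_z^2-\phi(y,\cdot).
\]
Let $Y\subset\R^2$ be the finite set of the projections of the nuclei. The function $\phi$ is bounded and uniformly continuous when $y$ stays away from $Y$. For $y\notin Y$, the essential spectrum of $h_y$ is $[0,\infty)$. Since $|x|^{-1}$ is not integrable along a line through the origin, a fixed positive trial function shows that
\begin{equation}\label{axis}
\inf\spec h_y\to-\infty\qquad\text{as }\operatorname{dist}(y,Y)\to0.
\end{equation}

\begin{lemma}\label{le:EL}
Let $N>0$ and let $\mu$ be any subgradient of $E(\cdot,\nu)$ at $N$. Every minimizer for $E(N,\nu)$ is a ground state with chemical potential $\mu$, and it has mass $N$ if $\mu<0$. Every ground state with chemical potential $\mu$ satisfies, for a.e.\ $y$,
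\begin{equation}\label{EL}
\Gamma_y=b\,\one(h_y<\mu)+\Gamma^0_y,\qquad 0\le\Gamma^0_y\le b\,\one(h_y=\mu).
\end{equation}
\end{lemma}

\begin{proof}
For all $\Gamma'\in\cG$ one has $\cE_\nu(\Gamma')\ge E(N,\nu)+\mu(\int\rho_{\Gamma'}-N)$. Taking for $\Gamma'$ the minimizer, we find $\mu(\int\rho-N)=0$, and the first assertions follow.

Differentiating along segments, a ground state minimizes $\Gamma'\mapsto\int\Tr((h_y-\mu)\Gamma'_y)\,dy$ on $\cG$. Replace $\Gamma_y$ by $b\,\one(h_y<\mu-\varepsilon)$ on an arbitrary measurable subset of a compact set disjoint from $Y$. This is admissible, because the rank and the kinetic energy of these operators are bounded there. Letting $\varepsilon\to0$ we obtain
\[
\Tr\big((h_y-\mu)^+\Gamma_y\big)+\Tr\big((h_y-\mu)^-(b-\Gamma_y)\big)\le0\qquad\text{for a.e.\ }y .
\]
Both terms are non-negative, so both vanish, and this is \eqref{EL}.
\end{proof}

To integrate Coulomb potentials along the field, fix a smooth even function $g$, non-increasing in $|z|$, with $g=1$ on $[-1,1]$ and $g=0$ outside $[-2,2]$. For $L\ge1$, $r>0$ and $s\in\R$ set $g_L(z)=g(z/L)$ and
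\[
G_L(r,s)=\int_\R\frac{g_L(z)^2\,dz}{\sqrt{r^2+(z-s)^2}}-2\log L .
\]
Comparison with the integrals over $|z|<L$ and $|z|<2L$ yields
\begin{equation}\label{Gbounds}
-2\log(r+|s|)\le G_L(r,s)\le2\log(1+4/r).
\end{equation}
Moreover, with $c_0=2\log2+\int_{|z|>1}g^2|z|^{-1}dz$,
\begin{equation}\label{Glim}
\lim_{L\to\infty}G_L(r,s)=c_0-2\log r .
\end{equation}

\section{Case $\mu=0$}\label{sec:zero}

Theorem \ref{thm1} will be a consequence of the following statement.

\begin{proposition}\label{pr:zero}
Every ground state with chemical potential $0$ has $\int\rho>Z$.
\end{proposition}

We argue by contradiction. Until the proof is completed, $\Gamma$ is a ground state with $\mu=0$ and $N:=\int\rho\le Z$. Define
\[
A=Y\cup\{y\in\R^2\setminus Y:\ \inf\spec h_y<0\}.
\]
This set is non-empty, and it is open by \eqref{pot} and \eqref{axis}. By \eqref{EL},
\begin{equation}\label{area}
n\ge b\quad\text{a.e.\ on }A,\qquad\text{so that}\qquad |A|<\infty .
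\end{equation}

\subsection{Asymptotic analysis}

We first exploit the positivity of $h_y$ outside $A$. The integral of $\phi$ along a field line is represented by the logarithmic potential
\[
\Phi(y)=-2\int\log|y-y'|\,dm(x').
\]
It is well defined, with values in $(-\infty,+\infty]$, at each $y\notin Y$ such that
\begin{equation}\label{good}
\int\log\Big(1+\frac4{|y-y'|}\Big)n(y')\,dy'<\infty,
\end{equation}
hence almost everywhere. For a real Schwartz function $\chi$ we also set
\[
P_\chi(y)=\int_\R\phi(y,z)\chi(z)\,dz .
\]

\begin{lemma}\label{le:lines}
One has $N=Z$ and $\int\log(2+|y|)\,n\,dy<\infty$. For a.e.\ $y\notin A$,
\begin{equation}\label{lines}
\Phi(y)\le0,\qquad P_\chi(y)^2\le|\Phi(y)|\,\langle\chi,h_y\chi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $y\notin A$ satisfy \eqref{good}. Such points exist by \eqref{area}. As $h_y\ge0$,
\[
0\le\langle g_L,h_yg_L\rangle=\frac{\|g'\|_2^2}L-2(Z-N)\log L-\int G_L(|y-y'|,z')\,dm(x').
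\]
The upper bound in \eqref{Gbounds}, together with \eqref{good}, \eqref{Glim} and Fatou's lemma, gives
\[
\liminf_{L\to\infty}\int G_L(|y-y'|,z')\,dm(x')\ge c_0(Z-N)+\Phi(y)>-\infty .
\]
Therefore $N=Z$ and $0\le\limsup_{L}\langle g_L,h_yg_L\rangle\le-\Phi(y)$. In particular $\Phi(y)$ is finite, which gives the logarithmic moment. Finally, $\langle g_L,h_y\chi\rangle\to-P_\chi(y)$, and the Cauchy--Schwarz inequality for the non-negative form of $h_y$ completes the proof.
\end{proof}

Fix $r_0>1$ with $Y\subset\{|y|<r_0-1\}$. We denote by $\overline f(r)$ the mean of $f$ on the circle $|y|=r$.

\begin{lemma}\label{le:exp}
For every real Schwartz function $\chi$,
\[
\int_{\R^2}e^{|y|}n(y)\,dy<\infty,\qquad\int_{|y|>r_0}e^{|y|/4}|P_\chi(y)|\,dy<\infty .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le:lines}, $\Phi$ is subharmonic outside $Y$, and for $|y|\ge r_0$
\[
\Phi(y)\le2\int\log\Big(1+\frac{|y'|}{|y|}\Big)n(y')\,dy'+\frac C{|y|}\le C .
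\]
Thus $S(r)=\sup_{|y|\ge r}\Phi^+$ is finite for $r\ge r_0$. Since $\Phi\le0$ a.e.\ outside $A$, the mean value inequality on discs of radius one gives
\[
S(r+1)\le\frac1\pi\,\big|A\cap\{|y|>r\}\big|\,S(r).
\]
The factor in front of $S(r)$ tends to zero by \eqref{area}, so that $S(r)\le Ce^{-3r}$. On the other hand, Newton's theorem in the plane and $N=Z$ give
\[
\overline\Phi(r)=2\int_{|y'|>r}\log\frac{|y'|}r\;n(y')\,dy'\ge0 .
\]
It follows that $\int_{|y|>2r}n\le Ce^{-3r}$, which proves the first claim, and that $\overline{|\Phi|}(r)\le2S(r)\le Ce^{-3r}$.

The function $\phi$ is bounded on $\{|y|>r_0\}$. Hence \eqref{area} and \eqref{lines} imply $|P_\chi|\le C(n+|\Phi|^{1/2})$ a.e.\ there, and the second claim follows.
\end{proof}

The decay across the field now gives information along the field.

\begin{lemma}\label{le:moment}
One has $\int|x|^2\rho\,dx<\infty$ and $\int z\,dm=0$.
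\end{lemma}

\begin{proof}
Let $I_0,K_0$ be the modified Bessel functions. We recall that $I_0$ is increasing with $1\le I_0(s)\le e^s$, that $K_0$ is positive and decreasing with $K_0(s)\sim\sqrt{\pi/2s}\,e^{-s}$ at infinity, and that $2K_0(|k|r)$ is the Fourier transform of $z\mapsto(r^2+z^2)^{-1/2}$. The mean of $K_0(k|y-y'|)$ over $|y|=r$ equals
\[
I_0(k\min\{r,|y'|\})\,K_0(k\max\{r,|y'|\}).
\]
By Lemma \ref{le:exp}, the function
\[
F(k)=\int I_0(k|y|)\,e^{\mathrm ikz}\,dm(x),\qquad 0<k<\tfrac18,
\]
is well defined and continuous. We claim that it vanishes.

If not, there are $\theta\in\R$ and a non-zero $\psi\ge0$ in $C_c^\infty(0,\frac18)$ with $\operatorname{Re}(e^{\mathrm i\theta}F)>0$ on the support of $\psi$. Take $\chi(z)=\int\psi(k)\cos(kz+\theta)\,dk$. Then
\[
P_\chi(y)=2\iint\psi(k)K_0(k|y-y'|)\cos(kz'+\theta)\,dk\,dm(x').
\]
Average over $|y|=r>r_0$. The mean of the kernel is $I_0(k|y'|)K_0(kr)$ if $|y'|\le r$, and differs from this value by at most $Ce^{|y'|/8}$ if $|y'|>r$. By the first part of Lemma \ref{le:exp},
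\[
\overline{P_\chi}(r)=2\int\psi(k)K_0(kr)\operatorname{Re}\big(e^{\mathrm i\theta}F(k)\big)\,dk+O(e^{-7r/8})\ge c\,e^{-r/8}
\]
for large $r$. This contradicts the second part of that lemma, and the claim is proved.

From $\operatorname{Re}F=0$ and $\int dm=0$ we obtain, as $k\to0$,
\[
\int I_0(k|y|)(1-\cos kz)\rho\,dx=\int I_0(k|y|)(1-\cos kz)\,d\nu-\int\big(I_0(k|y|)-1\big)\,dm=O(k^2).
\]
Fatou's lemma gives $\int z^2\rho<\infty$, while $\int|y|^2\rho<\infty$ by Lemma \ref{le:exp}. Hence $e^{|y|/8}|z|\rho$ is integrable, and by dominated convergence $\int z\,dm=\lim_{k\to0}k^{-1}\operatorname{Im}F(k)=0$.
\end{proof}

\begin{lemma}\label{le:short}
For every compact set $Q\subset\R^2\setminus Y$,
\[
\sup_{y\in Q}\int_\R|z|\,|\phi(y,z)|\,dz<\infty .
\]
\end{lemma}

\begin{proof}
As $\phi$ is bounded on $Q\times\R$, it is enough to consider $|z|>1+2\max_j|R_j|$. Since $\int dm=\int z\,dm=0$,
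\[
\phi(x)=\int\Big(\frac1{|x-x'|}-\frac1{|z|}-\frac{zz'}{|z|^3}\Big)\,dm(x').
\]
For $y\in Q$ and $|x'|\le|z|/2$, the integrand is bounded by $C\langle x'\rangle^2|z|^{-3}$. For $|x'|>|z|/2$, its last two terms obey the same bound. By Lemma \ref{le:moment},
\[
|\phi(x)|\le\frac C{|z|^3}+\int_{|x'|>|z|/2}\frac{\rho(x')}{|x-x'|}\,dx' .
\]
To treat the last term we use
\[
\int_{|z|<2|x'|}\frac{|z|\,dz}{|x-x'|}\le4|x'|\log\Big(1+\frac{4|x'|}{|y-y'|}\Big)\le C\,\frac{\langle x'\rangle^{9/8}}{|y-y'|^{1/8}}
\]
and H\"older's inequality in the form
\[
\int\frac{\langle x'\rangle^{9/8}\rho(x')}{|y-y'|^{1/8}}\,dx'\le\Big(\int\langle x'\rangle^2\rho\Big)^{\frac{13}{16}}\Big(\int\rho^3\Big)^{\frac1{16}}\Big(\int\frac{dx'}{\langle x'\rangle^4|y-y'|}\Big)^{\frac18}.
\]
The right-hand side is bounded uniformly in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We can now reach the contradiction at the boundary of $A$.

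\begin{proof}[Proof of Proposition \ref{pr:zero}]
For $y\in A\setminus Y$, let $-\kappa(y)^2<0$ be the lowest eigenvalue of $h_y$ and $u_y>0$ its normalized eigenfunction. Set $w(y)=\int z^2\rho(y,z)\,dz$. Then $w\in L^1(\R^2)$ by Lemma \ref{le:moment}, and by \eqref{EL}
\begin{equation}\label{w}
w(y)\ge b\int z^2u_y(z)^2\,dz\qquad\text{for a.e.\ }y\in A .
\end{equation}
The set $A$ is open, non-empty and of finite area. By Fubini's theorem there is a straight line $\ell\subset\R^2\setminus Y$ such that $A\cap\ell$ is non-empty and has finite length, $w$ is integrable on $\ell$, and \eqref{w} holds a.e.\ on $A\cap\ell$.

Let $J$ be a connected component of $A\cap\ell$ and $y_0$ one of its endpoints. Then $y_0\notin A$, that is, $h_{y_0}\ge0$. For $y\in J$ with $s=|y-y_0|$ small, \eqref{pot} gives
\[
\kappa(y)^2\le\sup_z|\phi(y,z)-\phi(y_0,z)|\le Cs\log\frac1s .
\]
By Lemma \ref{le:short} with $Q=\overline J$, we can apply Lemma \ref{le:1d} with a constant independent of $y\in J$. Hence, for a.e.\ $y\in J$ close to $y_0$,
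\[
w(y)\ge\frac c{\kappa(y)^2}\ge\frac c{s\log(1/s)} .
\]
This contradicts the integrability of $w$ on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mu\le0$ be the right derivative of $E(\cdot,\nu)$ at $Z$. By Lemma \ref{le:EL}, a minimizer for $E(Z,\nu)$ is a ground state with chemical potential $\mu$ and mass at most $Z$. Proposition \ref{pr:zero} shows that $\mu<0$. The right derivative of a convex function is non-decreasing and right continuous, so it is negative on $(0,Z+\varepsilon)$ for some $\varepsilon>0$.
\end{proof}

\begin{remark}\label{re:zero}
A ground state with $\mu=0$ has $\Gamma_y=0$ for large $|y|$. Indeed, Fatou's lemma and Proposition \ref{pr:zero} give $\limsup_{|x|\to\infty}|x|\phi(x)\le Z-\int\rho<0$. So $\phi(y,\cdot)<0$ and $\one(h_y\le0)=0$ for large $|y|$.
\end{remark}

\section{Case $\mu<0$}\label{sec:neg}

By the previous section, every minimizer for $E(Z,\nu)$ is neutral and has a negative chemical potential. We deduce that it produces a non-zero electric field outside the cylinder which it occupies, and then that this field binds any other neutral fragment.

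\subsection{Interaction of two fragments}

The \emph{radius} of a state $\Gamma$ is the smallest $r\ge0$ such that $Y\subset\{|y|\le r\}$ and $\Gamma_y=0$ for a.e.\ $|y|>r$.

\begin{lemma}\label{le:outside}
Let $\Gamma$ be a ground state with chemical potential $\mu<0$. Then its radius $r$ is finite and $\int|z|\rho\,dx<\infty$. On $\{|y|>r\}\times\R$ the potential $\phi$ is harmonic and does not vanish identically.
\end{lemma}

\begin{proof}
Choose $L$ such that $\phi\le|\mu|/2$ for $|x|\ge L$. Then $h_y\ge\mu/2>\mu$ for $|y|\ge L$, and $r$ is finite by \eqref{EL}.

Let $u$ be a normalized eigenfunction of $h_y$ with eigenvalue at most $\mu$, and let $\beta=\sqrt{|\mu|/2}$. Then $|u|''\ge\beta^2|u|$ for $|z|>L$. By the maximum principle $|u(z+s)|\le e^{-\beta s}|u(z)|$ for $z\ge L$ and $s\ge0$, and similarly on the left. Thus $\int_{|z|>L+s}|u|^2\le e^{-2\beta s}$. By \eqref{EL}, $\int_{|z|>L+s}\rho\le e^{-2\beta s}\int\rho$, which gives the moment bound.

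By \eqref{axis} and \eqref{EL}, $n\ge b$ a.e.\ near $Y$, so that $Y\subset\{|y|<r\}$. Suppose that $\phi=0$ for $|y|>r$. By uniform continuity, $|\phi|\le|\mu|/2$ for $|y|>r-\varepsilon$, if $\varepsilon>0$ is small. Then $\Gamma_y=0$ for a.e.\ such $y$, against the minimality of $r$.
\end{proof}

For $i=1,2$, let $\nu_i$ be a configuration of total charge $Z^{(i)}$, and let $\Gamma_i$ be a minimizer for $E(N_i,\nu_i)$, with charge distribution $m_i$ and potential $\phi_i$. Its radius $r_i$ is finite: this is trivial if $N_i=0$, and otherwise it follows from Remark \ref{re:zero} and Lemma \ref{le:outside}. A superscript $a$ will denote translation by $a=(a_\perp,a_3)\in\R^2\times\R$. If $|a_\perp|>r_1+r_2$, the states $\Gamma_1$ and $\Gamma_2^a$ occupy different field lines. Hence $\Gamma_1+\Gamma_2^a\in\cG$, and
\begin{equation}\label{sum}
\cE_{\nu_1+\nu_2^a}(\Gamma_1+\Gamma_2^a)=E(N_1,\nu_1)+E(N_2,\nu_2)+\mathcal I(a),\qquad \mathcal I(a)=D(m_1,m_2^a).
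\end{equation}
By dominated convergence,
\begin{equation}\label{coulomb}
\lim_{|a_\perp|\to\infty}|a_\perp|\,\mathcal I(a_\perp,0)=\int dm_1\int dm_2 .
\end{equation}

\begin{lemma}\label{le:mean}
If $N_i=Z^{(i)}$ for $i=1,2$ and $s>r_1+r_2$, there is $a$ with $|a_\perp|=s$ and $\mathcal I(a)\le0$.
\end{lemma}

\begin{proof}
Since $\int dm_i=0$,
\[
\int_\R\mathcal I(a_\perp,a_3)\,g_L(a_3)^2\,da_3=\iint G_L(|y-y'-a_\perp|,z-z')\,dm_1(x)\,dm_2(x').
\]
Take the mean over the circle $|a_\perp|=s$. The first argument of $G_L$ stays in a compact subset of $(0,\infty)$, so \eqref{Gbounds} and Lemma \ref{le:outside} allow us to pass to the limit under the integrals. The mean of $\log|y-y'-a_\perp|$ equals $\log s$, because $|y-y'|<s$. By \eqref{Glim}, the mean of the left-hand side therefore tends to
\[
(c_0-2\log s)\int dm_1\int dm_2=0 .
\]
If $\mathcal I$ were positive on the whole cylinder $|a_\perp|=s$, this mean would be positive and non-decreasing in $L$, which is impossible.
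\end{proof}

\begin{proposition}\label{pr:bind}
Assume that $N_i=Z^{(i)}$ for $i=1,2$, or that $\int dm_1\int dm_2<0$. Then there is $a\in\R^3$ such that
\[
E(N_1+N_2,\nu_1+\nu_2^a)<E(N_1,\nu_1)+E(N_2,\nu_2).
\]
\end{proposition}

\begin{proof}
For charges of opposite sign this follows from \eqref{sum} and \eqref{coulomb}. In the neutral case take $a$ from Lemma \ref{le:mean}, and suppose that the strict inequality fails. By \eqref{sum}, $\Gamma=\Gamma_1+\Gamma_2^a$ is then a minimizer for $E(N_1+N_2,\nu_1+\nu_2^a)$. It therefore satisfies \eqref{EL}, with the operators
\[
h_y=h_{1,y}-\phi_2^a(y,\cdot),\qquad\text{where } h_{1,y}=-\partial_z^2-\phi_1(y,\cdot).
\]
The set $\Omega=\{y:\Gamma_{1,y}\ne0\}$ has positive measure. For a.e.\ $y\in\Omega$ we have $|y-a_\perp|>r_2$ and $\Gamma_y=\Gamma_{1,y}$. The range $X_y\neq\{0\}$ of this operator has finite dimension, since the chemical potential of $\Gamma_1$ is negative. By \eqref{EL}, applied to $\Gamma_1$ and to $\Gamma$, the space $X_y$ is invariant under both $h_{1,y}$ and $h_y$. So it is invariant under multiplication by $\phi_2^a(y,\cdot)$.

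This multiplication operator thus has an eigenvector, and $\phi_2^a(y,\cdot)$ is constant on a set of positive measure. Being real analytic on $\R$ and tending to zero at infinity, it vanishes. Consequently, the harmonic function $\phi_2$ vanishes on a subset of positive measure of the connected open set $\{|y|>r_2\}\times\R$, and hence on all of it. This contradicts Lemma \ref{le:outside}.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

Compactness can be lost only at the level
\[
E_\infty=\lim_{L\to\infty}\ \inf\Big\{E(Z,\nu):\ \max_{i,j}|R_i-R_j|\ge L\Big\},
\]
which we identify first.

\begin{lemma}\label{le:split}
The number $E_\infty$ is the minimum of $\sum_{i=1}^KE(N_i,\nu_i)$ over all the choices allowed in Theorem \ref{thm2}, and this minimum is attained.
\end{lemma}

\begin{proof}
Given any $K\geq1$ fragments with $\sum_i N_i\le Z$, take a minimizer for each and translate the $i$-th one by $a_i=(is,0,0)$. As in \eqref{sum} and \eqref{coulomb},
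\begin{equation}\label{subadd}
\limsup_{s\to\infty}E\Big(Z,\sum_{i=1}^K\nu_i^{a_i}\Big)\le\sum_{i=1}^KE(N_i,\nu_i).
\end{equation}
If $K\ge2$, the left-hand side is at least $E_\infty$.

Conversely, take configurations $\nu^n$ with diverging diameter and $E(Z,\nu^n)\to E_\infty$, and corresponding minimizers $\Gamma^n$. By Lemma \ref{le:exist}, $U(\nu^n)$ is bounded, so the distances between nuclei are bounded from below. Along a subsequence, the nuclei split into $K\ge2$ groups $\nu_i^n$. There are points $p_i^n$, with $L_n=\min_{i\ne j}|p_i^n-p_j^n|\to\infty$, such that the positions in the $i$-th group, relative to $p_i^n$, converge to those of a configuration $\nu_i$.

Choose smooth real functions $\chi_0,\dots,\chi_K$ with $\sum_i\chi_i^2=1$ and $|\nabla\chi_i|\le C/L_n$, such that, for $i\ge1$, $\chi_i=1$ on $\{|x-p_i^n|\le L_n/4\}$ and $\chi_i=0$ on $\{|x-p_i^n|\ge L_n/3\}$. The states $\Gamma^n_{i,y}=\chi_i(y,\cdot)\Gamma^n_y\chi_i(y,\cdot)$ belong to $\cG$, and their masses $N_i^n$ add up to at most $Z$. The IMS formula in the variable $z$ gives $T(\Gamma^n)\ge\sum_{i\ge1}T(\Gamma_i^n)-CL_n^{-2}$. The attraction between $\nu_i^n$ and $(1-\chi_i^2)\rho_{\Gamma^n}$ is $O(L_n^{-1})$. Dropping the non-negative repulsion terms not internal to one of the $K$ fragments, we obtain
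\[
E(Z,\nu^n)\ge\sum_{i=1}^K\cE_{\nu_i^n}(\Gamma_i^n)-\frac C{L_n}\ge\sum_{i=1}^KE(N_i^n,\nu_i^n)-\frac C{L_n}.
\]
Along a further subsequence $N_i^n\to N_i$. Lemma \ref{le:exist} then gives $E_\infty\ge\sum_iE(N_i,\nu_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(N_i,\nu_i)$, $i=1,\dots,K$, attain the minimum in Lemma \ref{le:split}, and let $\Gamma_i$ be corresponding minimizers. Replacing $N_i$ by the mass of $\Gamma_i$ does not change the energies, so we may assume that the two are equal.

If $\sum_iN_i<Z$, some $N_i$ is smaller than the charge of $\nu_i$. By Theorem \ref{thm1}, increasing it slightly would lower the sum, which is impossible. Hence $\sum_iN_i=Z$, and either all fragments are neutral or two of them have charges of opposite sign. In both cases Proposition \ref{pr:bind} applies to two fragments, say the first two. Using \eqref{subadd} for the resulting $K-1$ fragments,
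\[
E_*\le E(N_1+N_2,\nu_1+\nu_2^a)+\sum_{i\ge3}E(N_i,\nu_i)<E_\infty .
\]
This proves \eqref{binding} with $\delta=E_\infty-E_*$. It also shows that a minimizing sequence of configurations has bounded diameter. By Lemma \ref{le:exist} its nuclei stay apart, and, after translations, a subsequence converges to a configuration attaining $E_*$.
\end{proof}

\begin{remark}
Let $e_M$ be the value of $E_*$ for $M$ nuclei of the same charge. Theorem \ref{thm2} gives $e_{M+M'}<e_M+e_{M'}$ for all $M,M'\ge1$. Thus binding never saturates: for any $B>0$, no finite molecule minimizes the energy per atom.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) By Theorem \ref{thm1} there are $Z<\lambda<\lambda'$ with $E(\lambda',Z\delta_0)<E(\lambda,Z\delta_0)$. Theorem \ref{th:LSY} gives $E_t^Q(\lfloor\lambda't\rfloor,Z\delta_0)<E_t^Q(\lfloor\lambda t\rfloor,Z\delta_0)$ for large $t$. Hence $N_c^Q(t)\ge\lambda t$.

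(ii) We use the coherent state construction of \cite{LSY1}. Let $\Gamma$ be a minimizer for $E(Z,\nu)=E_*$; it has mass $Z$. Define $\Gamma^t$ by the kernels $\Gamma^t_y(z,z')=t^4\Gamma_{ty}(tz,tz')$. Then $0\le\Gamma_y^t\le t^3b$, the density of $\Gamma^t$ is $t^4\rho(tx)$, and $T(\Gamma^t)=t^3T(\Gamma)$.

Let $f_y\in L^2(\R^2;\mathbb C^2)$ be the normalized coherent state centered at $y$ in the kernel of the two-dimensional Pauli operator with field $t^3B$. It satisfies $|f_y(y')|^2=t^3b\,e^{-t^3B|y-y'|^2/2}$, and $t^3b\int|f_y\rangle\langle f_y|\,dy$ is the projection onto that kernel. Set
\[
\gamma=\vartheta\int_{\R^2}|f_y\rangle\langle f_y|\otimes\Gamma_y^t\,dy,\qquad\vartheta=\frac N{tZ}\le1 .
\]
Then $0\le\gamma\le1$ and $\Tr\gamma=N$. The kinetic energy of $\gamma$ is $\vartheta t^3T(\Gamma)$. Its density is $\vartheta t^4\rho_t(tx)$, where $\rho_t$ is the convolution of $\rho$, in the variable $y$, with $tb\,e^{-tB|y|^2/2}$. As $t\to\infty$, $\vartheta\to1$ and $\rho_t\to\rho$ in $L^1\cap L^3$. By Theorem \ref{th:Lieb} and \eqref{pot},
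\[
\limsup_{t\to\infty}t^{-3}E_t^Q(N,\nu)\le\cE_\nu(\Gamma)=E_* .
\]
On the other hand, let $N_1,\dots,N_M$ realize the minimum in (ii). Every sequence $t\to\infty$ has a subsequence along which $N_j/t\to\lambda_j\ge0$, with $\sum_j\lambda_j=Z$. By Theorem \ref{th:LSY} and \eqref{binding},
\[
t^{-3}\sum_{j=1}^ME_t^Q(N_j,Z_j\delta_0)\to\sum_{j=1}^ME(\lambda_j,Z_j\delta_0)\ge E_*+\delta ,
\]
and the conclusion follows.
\end{proof}

\appendix
\section{Technical results}

\begin{lemma}\label{le:1d}
Let $W$ be bounded and continuous on $\R$, with $\Lambda=\int|z|W^-\,dz<\infty$. Let $u>0$ solve $-u''-Wu=-\kappa^2u$ with $\kappa>0$ and $\int u^2=1$. Then
\[
\int z^2u^2\,dz\ge\frac{e^{-4\Lambda}}{128\,\kappa^2}.
\]
\end{lemma}

\begin{proof}
Set $\omega(z)=\int_z^\infty W^-$ and $\tau=-u'/u-\omega$. Then
\[
\tau'=(\tau+\omega)^2-\kappa^2+W^+,
\]
so that $\tau'\ge\tau^2-\kappa^2$ wherever $\tau\ge0$. If $\tau$ exceeded $\kappa$ at some point, it would blow up at a finite value of $z$, which is impossible since $u>0$. Hence $-u'/u\le\kappa+\omega$. As $\int_0^\infty\omega\le\Lambda$,
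\[
u(z)\ge e^{-\Lambda}e^{-\kappa(z-z_0)}u(z_0)\qquad\text{for }z\ge z_0\ge0 .
\]
Squaring and integrating gives $u(z_0)^2\le2\kappa e^{2\Lambda}$. By reflection the same bound holds for $z_0\le0$. Therefore at least half of the mass of $u^2$ lies in $\{|z|\ge e^{-2\Lambda}/(8\kappa)\}$.
\end{proof}

The next two results are used only for Theorem \ref{thm3}. We recall that $E^Q_t(N,\nu)$ is non-increasing in $N$.

\begin{theorem}[Lieb, Solovej and Yngvason \cite{LSY1}]\label{th:LSY}
Let $Z,B>0$, and let $N_t$ be non-negative integers with $N_t/t\to\lambda\in[0,\infty)$ as $t\to\infty$. Then $t^{-3}E_t^Q(N_t,Z\delta_0)\to E(\lambda,Z\delta_0)$.
\end{theorem}

In \cite{LSY1} this is expressed by saying that the ratio of the quantum energy to the density matrix energy tends to one, for a fixed positive ratio of electron number to nuclear charge. The form above follows from the scaling $\Gamma\mapsto\Gamma^t$, the monotonicity of the quantum energy and the continuity of $E$.

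\begin{theorem}[Lieb \cite{Li2}]\label{th:Lieb}
Let $H$ be the one-particle Pauli operator with Coulomb attraction. Let $\gamma$ be an operator on $L^2(\R^3;\mathbb C^2)$ with finite kinetic energy and density $\rho_\gamma$, such that $0\le\gamma\le1$ and $\Tr\gamma=N\in\mathbb N$. Then, on $\bigwedge^NL^2(\R^3;\mathbb C^2)$,
\[
\inf\spec\Big(\sum_{i=1}^NH_i+\sum_{i<l}\frac1{|x_i-x_l|}\Big)\le\Tr(H\gamma)+\frac12D(\rho_\gamma,\rho_\gamma).
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AHS} J. Avron, I. Herbst and B. Simon, \emph{Schr\"odinger operators with magnetic fields III. Atoms in homogeneous magnetic field}, Comm. Math. Phys. \textbf{79} (1981), 529--572.

\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. \textbf{79} (1981), 167--180.

\bibitem{CL} I. Catto and P.-L. Lions, \emph{Binding of atoms and stability of molecules in Hartree and Thomas--Fermi type theories}, Parts 1--4, Comm. Partial Differential Equations \textbf{17} (1992) and \textbf{18} (1993).

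\bibitem{HS} C. Hainzl and R. Seiringer, \emph{A discrete density matrix theory for atoms in strong magnetic fields}, Comm. Math. Phys. \textbf{217} (2001), 229--248.

\bibitem{JY} K. Johnsen and J. Yngvason, \emph{Density-matrix-functional calculations for matter in strong magnetic fields: Ground states of heavy atoms}, Phys. Rev. A \textbf{54} (1996), 1936--1946.

\bibitem{Lai} D. Lai, \emph{Matter in strong magnetic fields}, Rev. Mod. Phys. \textbf{73} (2001), 629--661.

\bibitem{Li1} E. H. Lieb, \emph{Thomas--Fermi and related theories of atoms and molecules}, Rev. Mod. Phys. \textbf{53} (1981), 603--641.

\bibitem{Li2} E. H. Lieb, \emph{Variational principle for many-fermion systems}, Phys. Rev. Lett. \textbf{46} (1981), 457--459.

\bibitem{LSY1} E. H. Lieb, J. P. Solovej and J. Yngvason, \emph{Asymptotics of heavy atoms in high magnetic fields: I. Lowest Landau band regions}, Comm. Pure Appl. Math. \textbf{47} (1994), 513--591.

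\bibitem{LSY2} E. H. Lieb, J. P. Solovej and J. Yngvason, \emph{Asymptotics of heavy atoms in high magnetic fields: II. Semiclassical regions}, Comm. Math. Phys. \textbf{161} (1994), 77--124.

\bibitem{LT1} E. H. Lieb and W. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{LT2} E. H. Lieb and W. Thirring, \emph{Universal nature of van der Waals forces for Coulomb systems}, Phys. Rev. A \textbf{34} (1986), 40--46.

\bibitem{ML} Z. Medin and D. Lai, \emph{Density-functional-theory calculations of matter in strong magnetic fields}, I and II, Phys. Rev. A \textbf{74} (2006), 062507 and 062508.

\bibitem{Na} F. Nakano, \emph{Asymptotics of heavy molecules in high magnetic fields}, J. Math. Sci. Univ. Tokyo \textbf{3} (1996), 247--270.

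\bibitem{Ru} M. Ruderman, \emph{Matter in superstrong magnetic fields: the surface of a neutron star}, Phys. Rev. Lett. \textbf{27} (1971), 1306--1308.

\bibitem{Se} R. Seiringer, \emph{On the maximal ionization of atoms in strong magnetic fields}, J. Phys. A \textbf{34} (2001), 1943--1948.

\bibitem{Si} B. Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Ann. Physics \textbf{97} (1976), 279--288.

\end{thebibliography}

\end{document}
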